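\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\sgn}{sgn}

\title[Folding and surface diffeomorphism groups]{Folding and the Abelianisation of surface diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Bowden's computation of the Abelianisation of surface diffeomorphism groups with marked points. A single fixed point argument in the plane replaces both Thurston's perfectness theorem and Sternberg's linearisation theorem. We also deduce that every section of a surface bundle over a surface, with fibre of genus at least two, becomes a leaf of a flat structure after stabilisation.
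\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the group $\Diff^+(\Sigma_{h,k})$ of orientation preserving diffeomorphisms of a closed surface of genus $h$ that permute a set $P$ of $k$ marked points. Two homomorphisms from this group to Abelian groups are evident. One is the sign of the permutation of $P$. The other is the product of Jacobians
\[J(f)=\prod_{p\in P}\frac{f^*\omega}{\omega}(p)\in\R^+,\]
where $\omega$ is an area form. In his work on closed leaves of flat surface bundles, Bowden showed that every other such homomorphism factors through these two.

\begin{thm}[\cite{Bow}, Theorem 1.1]\label{main}
For $h\geq3$ and $k\geq2$ the map $(J,\sgn)$ induces an isomorphism
\[H_1(\Diff^+_\delta(\Sigma_{h,k}))\cong\R^+\times\Z_2.\]
\end{thm}

Bowden treats the germs at the marked points by Sternberg's linearisation theorem \cite{Ster}. For diffeomorphisms supported away from these points he uses Thurston's perfectness theorem \cite{Th}, Harer stability and Powell's theorem, and he combines the results by five-term exact sequences. The local problem goes back to Fukui \cite{Fuk}, and the theorems of Sternberg and Thurston also underlie the related calculations of \cite{AF}. Bowden's deduction is brief because these two theorems contain the analysis. Even the short proofs of Thurston's theorem by Haller, Rybicki and Teichmann \cite{HRT} and by Mann \cite{Mann} assume Herman's small divisor theorem on perturbations of rotations.

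Our proof uses none of these results. In their place we show directly that a small diffeomorphism $f$ of the plane, supported in a disc and tangent to the identity at the origin, is a product of commutators of diffeomorphisms fixing the origin (Proposition \ref{local}). Given another such diffeomorphism $\Id+u$, we enlarge it by a factor $N$, cut it into about $N^2$ pieces and move the pieces back into the disc by isometries. Their product $F(u)$ visibly equals $\Id+u$ modulo commutators. Since enlarging divides fourth derivatives by $N^3$, one can arrange that $F(u)$ is closer to the identity than $\Id+u$. The equation
\[\Id+u=f\circ F(u)\]
then has a solution, and so $f$ is a product of commutators.

The scheme of enlarging, restoring the support and finding a fixed point is due to Mather \cite{Mat}, and its extension to the $C^\infty$ case is due to Epstein \cite{Eps}. They restore the support by rolling up and unrolling in each coordinate direction, and need a conjugacy theorem to see that this preserves the class modulo commutators. We add two observations, which to our knowledge are new. First, if the pieces are moved by \emph{half-turns} as well as translations, then plain cutting suffices and no rolling up is needed. Second, the pieces at the marked point can simply be left where they are, since enlarging already makes them small. This effect of rescaling is familiar from the linearisation of contractions, but here no germ has to be linearised.

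Apart from calculus, the proof of Theorem \ref{main} quotes only the Schauder--Tychonoff theorem and the basic facts on Dehn twists stated in Section \ref{points}. We do not discuss the formulae of \cite{Bow} for the Calabi invariant, which are independent of Theorem \ref{main}. We do recover the existence of closed leaves with non-trivial normal bundles, and find that the divisibility hypothesis in (\cite{Bow}, Theorem 2.5) can be dropped (Theorem \ref{leaves}).

\subsection*{Outline of paper:}
Section \ref{folding} contains the fixed point argument, and Theorem \ref{main} is deduced in Section \ref{points}. The application to closed leaves is in Section \ref{closed}. A chain rule estimate is proved in Appendix \ref{App}.

\subsection*{Notation and Conventions:}
Maps are $C^\infty$, spaces of maps carry the $C^\infty$-topology, and surfaces $\Sigma_h$ are closed, connected and oriented. The subscript $\delta$ indicates the discrete topology, so that $H_1(G_\delta)=G/[G,G]$. Products of diffeomorphisms are compositions. For $u\colon\R^2\to\R^2$ we set
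\[\|u\|_r=\max_{0\leq s\leq r}\ \sup_x|D^su(x)|,\]
using the Euclidean operator norm on multilinear maps. The letter $C$ denotes constants, which may change from line to line. Any dependence on $r$ or $N$ is shown by a subscript.

\section{Folding diffeomorphisms of the plane}\label{folding}

Let $\cD$ be the group of diffeomorphisms of $\R^2$ that are joined to the identity by a compactly supported isotopy fixing $0$. It contains $\Id+w$ whenever $w$ has compact support, $w(0)=0$ and $\|w\|_1<1$. Let $\Delta$ be the closed disc of radius $3$ about $0$ and consider the Fr\'echet space
\[\cE=\{u\colon\R^2\to\R^2 \mid \operatorname{supp}u\subset\Delta,\ u(0)=0,\ D_0u=0\}.\]

We shall cut along the group $\Lambda$ of isometries $\gamma(x)=\pm x+n$ with $n\in\Z^2$. Writing $\gamma^*w=\pm\,w\circ\gamma$, we have
\[\gamma^{-1}(\Id+w)\gamma=\Id+\gamma^*w,\qquad\|\gamma^*w\|_r=\|w\|_r.\]
Let $B\subset\Delta\setminus\{0\}$ be the closed unit disc about $(2,0)$. The translates of its interior by $\Z^2$ cover the plane, so there is a function $\rho\geq0$ supported in $B$ with $\sum_{\gamma\in\Lambda}\rho\circ\gamma^{-1}=1$.

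Given $N\geq2$, let $\gamma_1,\dots,\gamma_M$ be the elements of $\Lambda$ for which $B_j=\gamma_j(B)$ meets $N\Delta$. Then $M\leq CN^2$. We set
\[\rho_j=\rho\circ\gamma_j^{-1},\qquad\sigma_j=\rho_1+\dots+\rho_j,\qquad
\tau_j=\begin{cases}\gamma_j&\text{if }0\notin B_j,\\ \Id&\text{if }0\in B_j,\end{cases}\]
so that $\sigma_0=0$, and $\sigma_M=1$ on $N\Delta$. For $u\in\cE$ we let $v(x)=Nu(x/N)$. If $\|u\|_1$ is small enough in terms of $N$, we may define the \emph{pieces} $\psi_j$ and the \emph{folded diffeomorphism} $F(u)$ by
\[\psi_j=(\Id+\sigma_{j-1}v)^{-1}(\Id+\sigma_jv),\qquad F(u)=\prod_{j=1}^M\tau_j^{-1}\psi_j\tau_j.\]

\begin{lem}\label{same_class}
The diffeomorphism $F(u)$ lies in $\Id+\cE$ and equals $\Id+u$ modulo $[\cD,\cD]$.
\end{lem}

\begin{proof}
The piece $\psi_j\in\cD$ is supported in $B_j$ and is tangent to the identity at $0$. If $0\in B_j$, then $B_j\subset\Delta$, and otherwise $\tau_j^{-1}\psi_j\tau_j$ is supported in $B$. This gives the first claim.

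The product $\psi_1\cdots\psi_M=\Id+v$ is the conjugate of $\Id+u$ by $x\mapsto Nx$. On $\Delta$ this dilation agrees with an element of $\cD$, obtained by cutting off the radial vector field. Similarly, if $0\notin B_j$, then $\gamma_j$ agrees on $B$ with an element of $\cD$: slide $B$ to $B_j$ without meeting $0$, rotate it about its centre if necessary, and cut off the vector field generating this motion. Thus all the conjugations can be performed in $\cD$.
\end{proof}

Written out, $F(u)$ is a product of $2M$ factors:
\begin{equation}\label{word}
F(u)=\prod_{j=1}^M\bigl(\Id+\tau_j^*(\sigma_{j-1}v)\bigr)^{-1}\bigl(\Id+\tau_j^*(\sigma_jv)\bigr).
\end{equation}
To first order $F(u)-\Id$ is the signed sum of their displacements, namely
\[Lu=\sum_{j=1}^M\tau_j^*(\rho_jv).\]
The half-turns and the tangency at $0$ make this operator a contraction.

\begin{lem}\label{contraction}
For all $u\in\cE$ we have $\|Lu\|_4\leq CN^{-1}\|u\|_4$.
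\end{lem}

\begin{proof}
We may assume that $\|u\|_4=1$, so that $|D^sv|\leq N^{1-s}$ for $s\leq4$. Let $V=\sum_{\gamma\in\Lambda}\gamma^*v$. Since $\gamma_j^*(\rho_jv)=\rho\,\gamma_j^*v$, and $\rho\,\gamma^*v=0$ for the remaining $\gamma\in\Lambda$, we have
\[Lu=\rho V+\sum_{j\,:\,0\in B_j}\bigl(\rho_jv-\gamma_j^*(\rho_jv)\bigr).\]

Near any point at most $CN^2$ terms of $V$ are non-zero, so $|D^4V|\leq CN^{-1}$. Moreover $V$ is $\Lambda$-invariant, which means that it is periodic and \emph{odd}. Hence $V$ has mean zero, as do all its partial derivatives. A periodic real function of mean zero vanishes somewhere in the unit square, and so is bounded by $\sqrt2$ times the supremum of its gradient. Applying this four times gives $\|V\|_4\leq CN^{-1}$.

The remaining sum has a bounded number of terms and involves only $v|_\Delta$. The derivatives of $v$ of orders $2$, $3$ and $4$ are at most $N^{-1}$, while $v$ and $Dv$ vanish at $0$. So the $C^4$-norm of $v|_\Delta$ is also at most $CN^{-1}$.
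\end{proof}

To pass from $L$ to $F$ we use the following consequence of the chain rule, which is proved in Appendix \ref{App}.

\begin{lem}\label{chain}
Let $v_1,\dots,v_m\colon\R^2\to\R^2$ have compact support, set $a_r=\sum_i\|v_i\|_r$ and assume that $a_4\leq\frac12$. If $\Id+w=(\Id+v_m)^{e_m}\cdots(\Id+v_1)^{e_1}$ with $e_i=\pm1$, then
\[\|w\|_r\leq2^{r+1}a_r+Q_r(a_{r-1})\quad(r\geq1),\qquad
\Bigl\|w-\sum_ie_iv_i\Bigr\|_4\leq Ca_4a_5.\]
Here $Q_r$ is a polynomial depending only on $r$, with non-negative coefficients and no constant term.
\end{lem}

We also recall the Schauder--Tychonoff theorem: a continuous self-map of a non-empty compact convex subset of a Fr\'echet space has a fixed point (\cite{Rud}, Theorem 5.28).

\begin{prop}\label{local}
Every $f\in\Id+\cE$ with $\|f-\Id\|_5$ sufficiently small lies in $[\cD,\cD]$.
\end{prop}

\begin{proof}
By Lemma \ref{contraction} and the bound $M\leq CN^2$, we may fix $N$ so large that
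\begin{equation}\label{choice}
\|Lu\|_4\leq\tfrac12\|u\|_4\qquad\text{and}\qquad2^{r+1}\cdot2MN^{1-r}\leq\tfrac12\quad\text{for all }r\geq5.
\end{equation}
By Lemma \ref{same_class} it suffices to find a small fixed point of the continuous map
\[\Theta(u)=f\circ F(u)-\Id\in\cE.\]
We apply Lemma \ref{chain} to the product of $f$ and the $2M$ factors in \eqref{word}. Since $0\leq\sigma_j\leq1$, the Leibniz rule gives
\begin{equation}\label{ar}
a_r\leq\|f-\Id\|_r+2MN^{1-r}\|u\|_r+C_{r,N}\|u\|_{r-1}.
\end{equation}

Suppose that $\|f-\Id\|_5\leq\epsilon^3$, $\|u\|_4\leq\epsilon^2$ and $\|u\|_5\leq\epsilon$. Then $a_4=O(\epsilon^2)$ and $a_5=O(\epsilon)$ as $\epsilon\to0$, uniformly in $f$ and $u$. So for small $\epsilon$ Lemmas \ref{same_class} and \ref{chain} apply, and with \eqref{choice} and \eqref{ar} we obtain
\[\|\Theta(u)\|_4\leq\tfrac12\epsilon^2+O(\epsilon^3),\qquad
\|\Theta(u)\|_5\leq\tfrac12\epsilon+O(\epsilon^2).\]
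Fix $\epsilon$ so small that these bounds are at most $K_4=\epsilon^2$ and $K_5=\epsilon$ respectively, and fix any $f$ with $\|f-\Id\|_5\leq\epsilon^3$.

The higher derivatives need only be bounded. Let $r\geq6$ and suppose that $K_{r-1}$ has been chosen. If in addition $\|u\|_{r-1}\leq K_{r-1}$, then Lemma \ref{chain}, \eqref{choice} and \eqref{ar} give
\[\|\Theta(u)\|_r\leq\tfrac12\|u\|_r+c_r,\]
where $c_r$ depends on $r$, $N$, $f$ and $K_{r-1}$, but not on $u$. We set $K_r=2c_r$. Then $\Theta$ preserves the set
\[\{u\in\cE\mid\|u\|_r\leq K_r\text{ for all }r\geq4\}.\]
This set is convex, contains $0$ and is compact by the Arzel\`a--Ascoli theorem. Hence it contains a fixed point of $\Theta$.
\end{proof}

It remains to allow a non-trivial derivative at $0$. Choose a function $\chi$ that is supported in $\Delta$ and equals $1$ near $0$. For a matrix $\xi$ let $\Phi(\xi)\in\cD$ be the time-one map of the vector field $\chi(x)\,\xi x$, so that $D_0\Phi(\xi)=e^\xi$. In particular, $\phi^t=\Phi(\frac t2I)$ is a flow with $\det D_0\phi^t=e^t$.

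\begin{cor}\label{local_det}
Let $f$ be a diffeomorphism supported in $\Delta$ that fixes $0$ and is sufficiently close to the identity. Then $f$ equals some $\phi^t$ modulo $[\cD,\cD]$.
\end{cor}

\begin{proof}
After composing with $\phi^t$ for a small $t$, we may assume that $D_0f\in SL(2,\R)$. Let $A_1=\operatorname{diag}(2,\frac12)$, let $A_2$ be the rotation by $\pi/2$, and write $A_i=e^{\alpha_i}$. The map
\[\mathfrak{sl}(2,\R)^2\to SL(2,\R),\qquad(\xi_1,\xi_2)\mapsto[A_1,e^{\xi_1}][A_2,e^{\xi_2}]\]
is a submersion at $0$, since the image of $\operatorname{Ad}A_1-1$ contains the off-diagonal matrices and that of $\operatorname{Ad}A_2-1$ contains $\operatorname{diag}(1,-1)$. So there are small $\xi_1,\xi_2$ for which $c=[\Phi(\alpha_1),\Phi(\xi_1)][\Phi(\alpha_2),\Phi(\xi_2)]$ satisfies $D_0c=D_0f$. As $c$ is close to the identity, Proposition \ref{local} applies to $fc^{-1}$.
\end{proof}

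\section{Surfaces with marked points}\label{points}

We now transfer Corollary \ref{local_det} to the group $G=\Diff^+(\Sigma_{h,k})$, where $k\geq1$, and to its identity component $G_0$. Note that $G$ realises every permutation of $P$, while $G_0$ fixes $P$ pointwise and is transitive on its complement. Choose an embedding $\iota\colon\R^2\to\Sigma_h$ with $\iota^{-1}(P)=\{0\}$. By composing it with elements of $G$, we obtain for each $p\in P$ an embedding $\iota_p$ with $\iota_p(0)=p$. Extension by the identity turns $\iota_p$ into a homomorphism $\cD\to G_0$, and we denote the image of $\phi^t$ by $\phi_p^t$. By construction these $k$ flows are conjugate in $G$.

\begin{prop}\label{identity_component}
Modulo $[G_0,G_0]$, every $f\in G_0$ equals $\prod_{p\in P}\phi_p^{t_p}$, where $e^{t_p}=\det D_pf$.
\end{prop}

\begin{proof}
The values of $t_p$ are forced, because each $\det D_p$ is a homomorphism on $G_0$. So we need only show that the flows generate $G_0/[G_0,G_0]$. A connected group is generated by any neighbourhood of the identity, so we may take $f$ close to the identity and use the usual fragmentation argument.

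Cover $\Sigma_h$ by finitely many discs $U_j$ of the form $g\iota_p(\operatorname{int}\Delta)$ with $g\in G_0$ and $p\in P$. Let $0=s_0,s_1,\dots,s_n=1$ be the partial sums of a subordinate partition of unity. Using the exponential map of a Riemannian metric, write $f=\exp\circ X$ for a small vector field $X$ vanishing on $P$, and set $f_j=\exp\circ(s_jX)$. Then $f=\prod_{j=1}^nf_{j-1}^{-1}f_j$. The $j$-th factor is close to the identity, fixes $P$ and is supported in $U_j$. By Corollary \ref{local_det} it equals some $g\phi_p^tg^{-1}$, and hence $\phi_p^t$, modulo $[G_0,G_0]$.
\end{proof}

The genus enters only through the pure mapping class group, that is, the subgroup of $\Gamma_{h,k}=G/G_0$ fixing $P$ pointwise. For $h\geq3$ we use the following classical facts (\cite{FM}, Chapters 3--5). This group is generated by Dehn twists about non-separating curves. The positive twists about such curves are all conjugate in it. By the lantern relation, some product of four of them equals a product of three. Their common class $T$ in the Abelianisation therefore satisfies $4T=3T$, and the pure mapping class group is perfect. This argument is due to Harer \cite{Har}.

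\begin{proof}[Proof of Theorem \ref{main}]
The map $(J,\sgn)$ is onto, since $G$ realises a transposition and $\phi_p^t\in G_0$ has $J(\phi_p^t)=e^t$. Its kernel contains $[G,G]$. Conversely, let $f$ lie in the kernel. We alter $f$ modulo $[G,G]$ until it is the identity.

An even permutation is a product of commutators in the symmetric group, so we may assume that $f$ fixes $P$ pointwise. Since the pure mapping class group is perfect, we may further assume that $f\in G_0$. By Proposition \ref{identity_component} and the conjugacy of the flows, we may finally assume that $f=\phi_p^t$ for a single $p$. Then $e^t=J(f)=1$, so $f=\Id$.
\end{proof}

\begin{rem}
The last step shows that $G_0\cap\ker J\subset[G,G]$ in every genus. Hence $H_1(G_\delta)\cong\R^+\times H_1(\Gamma_{h,k})$ for all $h\geq0$ and $k\geq1$.
\end{rem}

\section{Sections as closed leaves}\label{closed}

The commutators in Proposition \ref{identity_component} are taken in $G_0$, which makes them suitable for the stabilisation trick of Kotschick and Morita \cite{KM}, as used in \cite{Bow}. Let $\Sigma_h\to E\to\Sigma_g$ be an oriented bundle with a section $S$. A \emph{stabilisation} of $(E,S)$ is its fibre sum with a product $\Sigma_h\times\Sigma_{g'}$, in which $S$ is joined to a constant section. This does not change the self-intersection number of the section. For $h\geq2$ the identity component of $\Diff^+(\Sigma_h)$ is contractible \cite{EE}, and it follows that the pair $(E,S)$ is determined by its holonomy in $\Gamma_{h,1}$.

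\begin{thm}\label{leaves}
If $h\geq2$, then some stabilisation of $(E,S)$ admits a flat structure for which the section is a leaf.
\end{thm}

\begin{proof}
Lift the holonomies of standard generators of $\pi_1(\Sigma_g)$ to elements $\alpha_i,\beta_i$ of $G=\Diff^+(\Sigma_{h,1})$. Then $\eta=\prod_{i=1}^g[\alpha_i,\beta_i]$ lies in $G_0$ and has Jacobian $1$ at the marked point. By Proposition \ref{identity_component} we may write $\eta^{-1}=\prod_{i=g+1}^{g+g'}[\alpha_i,\beta_i]$ with the new $\alpha_i,\beta_i$ in $G_0$. Together these elements define a homomorphism $\pi_1(\Sigma_{g+g'})\to G$, and thus a flat bundle in which the marked point traces out a closed leaf. Its holonomy in $\Gamma_{h,1}$ is that of the stabilised pair.
\end{proof}

For example, the diagonal of $\Sigma_h\times\Sigma_h$ yields a closed leaf of self-intersection $2-2h\neq0$.

\appendix
\section{Estimates for compositions}\label{App}

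Products and inverses can be estimated together by a telescoping sum.

\begin{proof}[Proof of Lemma \ref{chain}]
Let $W_0=\Id$ and $W_i=(\Id+v_i)^{e_i}W_{i-1}$. The difference $W_i-W_{i-1}$ equals $v_i\circ W_{i-1}$ if $e_i=1$, and $-v_i\circ W_i$ if $e_i=-1$. With $i'=i-1$ or $i'=i$ accordingly, we get
\begin{equation}\label{telescope}
W_j-\Id=\sum_{i\leq j}e_i\,v_i\circ W_{i'}.
\end{equation}
Set $b_r=\max_j\|W_j-\Id\|_r$, which is finite. By \eqref{telescope} we have $b_1\leq a_1(1+b_1)$. Since $a_1\leq\frac12$, this gives $b_1\leq2a_1\leq1$, and so $|DW_j|\leq2$.

Now let $r\geq2$ and write $W=W_{i'}$. The only terms of $D^r(v_i\circ W)$ that contain a derivative of order $r$ are
\[(D^rv_i\circ W)(DW,\dots,DW)\qquad\text{and}\qquad(Dv_i\circ W)\,D^rW.\]
The other terms, and the lower derivatives of $v_i\circ W$, are bounded by $C_r\|v_i\|_{r-1}(1+b_{r-1})^r$. Summing over $i$ in \eqref{telescope} yields
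\[b_r\leq2^ra_r+a_1b_r+C_ra_{r-1}(1+b_{r-1})^r.\]
We absorb $a_1b_r\leq\frac12b_r$ on the left. Induction on $r$ then gives $b_r\leq2^{r+1}a_r+Q_r(a_{r-1})$, which proves the first estimate.

In particular $b_4\leq Ca_4\leq C$. With $z=W-\Id$ we have
\[v_i\circ W-v_i=\int_0^1\bigl(Dv_i\circ(\Id+tz)\bigr)z\,dt,\]
and the $C^4$-norm of the right hand side is at most $C\|v_i\|_5\,b_4$. Summing over $i$ in \eqref{telescope} proves the second estimate.
\end{proof}

\end{document}
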